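\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Ee}[Tm]{Example}
\def\la{\lambda}
\def\be{\beta}
\def\om{\omega}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\ov{\overline}
\def\BC{\mathbb C}
\def\BR{\mathbb R}
\def\clh{\mathcal H}
\def\cln{\mathcal N}
\def\clp{\mathcal P}
\def\clj{\mathcal J}
\def\mw{\mathfrak w}
\def\me{\mathfrak e}
\def\mf{\mathfrak f}
\def\bH{\mathbf H}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}

\title{Canonical systems corresponding to matrix string equations:
a criterion of similarity to squared integration and fundamental
solutions for non-smooth Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

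\begin{abstract}
A. Sakhnovich represented the fundamental solutions of the canonical systems
corresponding to matrix string equations as transfer matrix functions. He
showed for this purpose that the Volterra operator of the system is similar to
squared integration if the $p\times 2p$ factor $\be$ of the Hamiltonian has a
square-integrable second derivative. We give necessary and sufficient
conditions for the similarity and for the representation, for every $p$ and
every square-integrable $\be$. They consist of a two-sided growth estimate for
the monodromy matrix and a matrix Muckenhoupt condition for a Weyl function.
As a consequence, the second derivative may be replaced by an integral Zygmund
condition, which admits discontinuous and nowhere differentiable Hamiltonians.
Examples show that this smoothness cannot be lowered.
\end{abstract}

\section{Introduction}\label{intro}
We study canonical systems
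\begin{equation}\label{sys}
w'(x,\la)=\I\la jH(x)w(x,\la),\quad H=\be^*\be,\quad
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix}
\end{equation}
on a finite interval $[0,T]$, where $\be$ is a $p\times2p$ matrix function with
square-integrable entries. Let $W(x,\la)$ be the fundamental solution such that
$W(0,\la)=I_{2p}$. Together with \eqref{sys}, we consider in
$\clh=L_2^p(0,T)$ the operators
\begin{equation}\label{KA}
Kf=\I\be(x)j\int_0^x\be(t)^*f(t)\,dt,\qquad Af=\int_0^x(t-x)f(t)\,dt .
\end{equation}
By an \emph{$S$-node} we mean a triple $\{A,S,\Pi\}$, where $S>0$ is bounded and
boundedly invertible in $\clh$, $\Pi:\BC^{2p}\to\clh$, and
$AS-SA^*=\I\Pi j\Pi^*$. Its transfer matrix functions (see \cite{L99}) are
\begin{equation}\label{wA}
w_A(\ell,\la)=I_{2p}-\I j\Pi_\ell^*S_\ell^{-1}(A_\ell-\la I)^{-1}\Pi_\ell
\qquad(0<\ell\le T),
\end{equation}
where the index $\ell$ denotes compression to $L_2^p(0,\ell)$.

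Matrix string and Schr\"odinger equations lead to systems \eqref{sys} with
\begin{equation}\label{norm}
\be(x)j\be(x)^*=0,\qquad \be'(x)j\be(x)^*=\I I_p .
\end{equation}
A. Sakhnovich proved in \cite[Theorems 2.2 and C.1]{S20} that \eqref{norm} and
$\be''\in L_2^{p\times2p}(0,T)$ imply $K=VAV^{-1}$ with a triangular $V$, and
that
\begin{equation}\label{rep}
W(\ell,\la)=w_A(\ell,1/\la)\quad\mbox{for}\quad
S=V^{-1}(V^*)^{-1},\quad \Pi=V^{-1}\be .
\end{equation}
This representation underlies his subsequent work on Weyl functions and inverse
problems \cite{S21a,S21b}, where the same smoothness is required.

The problem of similarity to powers of integration goes back to
L.A. Sakhnovich \cite{L57}; see \cite{Mal,Ign} for further sufficient
conditions on the kernel. Conditions of similarity to squared integration in
terms of the characteristic function are the subject of an early paper
\cite{DK}. We could not consult its text and therefore make no comparison with
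it. For $p=1$, transformation operators are known for singular potentials and
for absolutely continuous impedances \cite{HM,VB,DC}. They are also known for
$2\times2$ Dirac systems with summable potentials \cite{LM}. Thus, the scalar
case of Corollary \ref{CyAC} below is close to existing results. Muckenhoupt
weights were used in the theory of finite-dimensional perturbations of Volterra
operators by G.M. Gubreev and his coauthors (see, e.g., \cite{GL}), and in the
theory of $2\times2$ canonical systems by R.V. Bessonov \cite{Bes}.

Our main result, Theorem \ref{TmMain} in Section \ref{FuSo}, describes
\emph{all} $\be$ for which $K$ is similar to $A$. It assumes neither
\eqref{norm}, nor smoothness, nor semiboundedness. In the same section we show
that, under a weak form of \eqref{norm}, every similarity is triangular, so that
\eqref{rep} follows for all $\ell$. In Section \ref{Zyg}, the criterion is
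verified under an integral Zygmund condition. There we use the corrected energy
of S. Tarama \cite{Ta} (see also \cite{CDFM} for systems and \cite{FZ} for
strings). In particular, \eqref{norm} and $\be'\in L_2^{p\times 2p}(0,T)$ suffice for
\eqref{rep}. Section \ref{Ex} shows that these smoothness conditions are sharp.
The criterion itself is proved in the two appendices.

We note that the criterion is stated in terms of $W(T,\cdot)$ rather than in
terms of the values of $\be$. Also, in our generality $V$ is obtained as a
bounded operator, and no integral representation like the one in \cite{S20} is
claimed.

\emph{Notations.} We write $a\lesssim b$ if $a\le Cb$, where $C$ does not depend
on the variables involved, and $a\asymp b$ if $a\lesssim b\lesssim a$; the same
notation is used for positive matrices. The singular values of $B$ are
$s_1(B)\ge s_2(B)\ge\dots$, its Hilbert--Schmidt norm is $\|B\|_2$, and
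$R_B=R_B(\la)=B(I-\la B)^{-1}$. The mean value of $F$ over an interval $J$ is
$\langle F\rangle_J$. Throughout the paper,
\[
\la=z^2,\qquad \theta=\E^{\I Tz},\qquad
\kappa=\frac{\E^{T\Im z}}{|z|\,\Im z},\qquad F^\#(z)=F(-\ov z)^* .
\]
An estimate holds \emph{in a half-plane} if it holds for all $z$ with
sufficiently large $\Im z$.

\section{General-type fundamental solutions}\label{FuSo}
{\bf 1.} We identify $\be$ with the operator $c\mapsto\be(x)c$ from $\BC^{2p}$
into $\clh$. The operator $K$ is a quasinilpotent Hilbert--Schmidt operator.
According to \eqref{sys}, $Y(\la):=(I-\la K)^{-1}\be$ is the multiplication by
$\be(x)W(x,\la)$, and
\begin{equation}\label{WY}
K-K^*=\I\be j\be^*,\qquad W(\la):=W(T,\la)=I_{2p}+\I\la j\be^*Y(\la).
\end{equation}
It follows that
\begin{equation}\label{Z}
Z(\la):=R_K(\la)-R_{K^*}(\la)=\I Y(\la)jY(\ov\la)^* .
\end{equation}
The kernel of $Z(\la)$ equals
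\begin{equation}\label{ker}
Z(x,t)=\I\be(x)W(x,\la)W(t,\la)^{-1}j\be(t)^*,
\end{equation}
and the kernels of $R_K$ and $-R_{K^*}$ are its parts with $t<x$ and $t>x$,
respectively.

The criterion involves two matrix functions determined by the monodromy matrix
$W(\la)$. The first one is the entire Gram matrix $Y(\la)^*Y(\la)$ of the
solutions, that is, the continuous matrix function
\[
G(\la)=\int_0^TW(x,\la)^*H(x)W(x,\la)\,dx
=\frac{\I}{\la-\ov\la}\big(j-W(\la)^*jW(\la)\big).
\]
The second one is the $2p\times2p$ Weyl function
\[
M(\la)=\I j\big(I_{2p}-W(\la)\big)\Delta(\la)^{-1},\quad
\Delta=I_{2p}-\clp+\clp W,\quad
\clp=\frac12\begin{bmatrix}I_p&I_p\\I_p&I_p\end{bmatrix}.
\]
It is shown in Appendix \ref{Weyl} that $M$ is holomorphic for $\Im\la\ne0$ and
that
\begin{equation}\label{ImM}
\Im M:=(M-M^*)/(2\I)=(\Im\la)\,(\Delta^{-1})^*G\Delta^{-1}.
\end{equation}
We put
\[
\mw(s)=\Im M\big(s+\I\delta(s)\big),\qquad
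\delta(s)=\begin{cases}\sqrt{1+s},&s\ge0,\\ 1-s,&s\le0.\end{cases}
\]

\begin{Tm}\label{TmMain}
Let $\be\in L_2^{p\times2p}(0,T)$ and $\ker K=\{0\}$. Then the following
statements are equivalent.
\begin{itemize}
\item[$(a)$] $W(T,\la)=w_A(T,1/\la)$ for some $S$-node $\{A,S,\Pi\}$.
\item[$(b)$] $K=VAV^{-1}$ for some bounded and boundedly invertible $V$.
\item[$(c)$] The two conditions below are fulfilled.
\begin{itemize}
\item[{\rm(I)}] In a half-plane, all the eigenvalues of
$G(\la)\,j\,G(\ov\la)\,j$ are $\asymp\kappa^2$.
\item[{\rm(II)}] $\mw$ is a matrix Muckenhoupt weight, that is,
\[
\sup_J\big\|\langle\mw\rangle_J^{1/2}\langle\mw^{-1}\rangle_J^{1/2}\big\|<\infty,
\]
where $J$ runs over the finite intervals of $\BR$.
\end{itemize}
\end{itemize}
\end{Tm}

The assumption $\ker K=\{0\}$ is clearly necessary for $(b)$. In view of
\eqref{Z}, the eigenvalues in (I) are $s_k(Z)^2$ $(1\le k\le2p)$. Hence (I)
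means that, in a half-plane,
\begin{equation}\label{I'}
s_1\big(Z(\la)\big)\asymp s_{2p}\big(Z(\la)\big)\asymp\kappa .
\end{equation}

\begin{proof}
The equivalence of $(b)$ and $(c)$ is proved in Appendix \ref{Sim}.

If $(b)$ holds, we define $S$ and $\Pi$ as in \eqref{rep}. The first equality in
\eqref{WY} shows that $\{A,S,\Pi\}$ is an $S$-node, and the second one takes the
form
\begin{equation}\label{calc}
W(\la)=I_{2p}+\I\la j\Pi^*S^{-1}(I-\la A)^{-1}\Pi=w_A(T,1/\la).
\end{equation}

The converse is Liv\v sic's classical argument. Given $(a)$, put
$\widetilde K=S^{-1/2}AS^{1/2}$ and $\widetilde\be=S^{-1/2}\Pi$. Then
\eqref{WY} also holds for the pair $\widetilde K,\widetilde\be$, with the same
$W(\la)$. Therefore, the matrices $\be^*K^n\be$, and so also
$\be^*(K^*)^mK^n\be$, are the same for both pairs. Thus,
$K^n\be c\mapsto\widetilde K^n\widetilde\be c$ is an isometry which intertwines
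$K$ and $\widetilde K$. The closed span of the vectors $K^n\be c$ reduces $K$.
On its orthogonal complement $K$ is self-adjoint and quasinilpotent, hence zero,
and so this complement is trivial. The same is true for $\widetilde K$, and
$(b)$ follows.
\end{proof}

{\bf 2.} Let us rewrite \eqref{norm} so that $\be$ is not differentiated.
Partition $\be=\begin{bmatrix}\be_1&\be_2\end{bmatrix}$ into $p\times p$ blocks.
If $\be$ is absolutely continuous and of rank $p$, the first equality in
\eqref{norm} means that $\be_1$ is invertible and $\alpha=\be_1^{-1}\be_2$ is
unitary. The second one then reads $-\be_1\alpha'\alpha^*\be_1^*=\I I_p$. This
motivates the next definition.

\begin{Dn}
A matrix function $\be\in L_2^{p\times2p}(0,T)$ is \emph{normalized} if $\be_1$
is invertible almost everywhere and
\begin{equation}\label{wn}
\be=\be_1\begin{bmatrix}I_p&\alpha\end{bmatrix},\qquad
\alpha'=-\I\om^{-1}\alpha,\qquad \om:=\be_1^*\be_1,
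\end{equation}
where $\alpha$ is unitary and locally absolutely continuous on $(0,T)$.
\end{Dn}

Note that $\om$ is the upper left block of $H$. Let $w=W(x,\la)c$ have the
blocks $w_1,w_2$, and put $y=w_1+\alpha w_2$, $\eta=-\I\alpha w_2$. Then
$Y(\la)c=\be_1y$, and \eqref{sys} turns into the string equation
\begin{equation}\label{str}
y'=\om^{-1}\eta,\qquad \eta'=-\la\om y-\I\om^{-1}\eta .
\end{equation}

\begin{Tm}\label{TmTri}
Let $\be$ be normalized. Then $\ker K=\{0\}$. If $K=VAV^{-1}$, then $V$ and
$V^{-1}$ leave every subspace $L_2^p(\ell,T)$ invariant, and \eqref{rep} holds
for all $0<\ell\le T$. Thus, \eqref{rep} holds on the whole interval, for some
$V$, if and only if {\rm(I)} and {\rm(II)} are fulfilled.
\end{Tm}
\begin{proof}
Let $Kf=0$ and $w=j\int_0^x\be^*f\,dt$. Then $w_1+\alpha w_2=0$, and
differentiation gives $\alpha'w_2=0$. Hence $w=0$ and $f=0$.

Fix $0<a<b<T$, so that $\om^{\pm1}$ are summable on $[a,b]$. For a step function
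$\om_0>0$, put
\[
\mu=\max\big(\|\om_0^{1/2}\om^{-1}\om_0^{1/2}\|,\,
\|\om_0^{-1/2}\om\om_0^{-1/2}\|\big).
\]
Given $\ve>0$, one can choose $\om_0$ so that $\int_a^b\mu\,dx<b-a+\ve$. Indeed,
first truncate the eigenvalues of $\om$ at the levels $N^{\pm1}$, then
approximate the result boundedly by step functions, and use dominated
convergence both times. Between the jumps of $\om_0$, the vector $u$ with the
blocks $z\om_0^{1/2}y$ and $\om_0^{-1/2}\eta$ satisfies
$|u'|\le(|z|\mu+C\|\om^{-1}\|)|u|$. Hence
\[
\|W(x,z^2)W(t,z^2)^{-1}\|\le C_\ve(1+|z|)\E^{(b-a+\ve)|z|}\qquad(a\le t\le x\le b).
\]
Take $f\in L_2^p(a,T)$ and $g\in L_2^p(0,b)$. By \eqref{ker}, the exponential type
of $(R_K(z^2)f,g)$ does not exceed $b-a$. On the other hand,
\[
\big(R_K(z^2)f,g\big)=-\int_0^T\frac{\sin zs}{z}\,(VU_sV^{-1}f,g)\,ds,
\]
where $U_s$ is the right shift by $s$ in $\clh$. By the Paley--Wiener theorem,
$(VU_sV^{-1}f,g)=0$ for $s\ge b-a$. Taking $s=b$ and letting $a\to0$, we obtain
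$VL_2^p(b,T)\subset L_2^p(b,T)$. Taking $s=T-a$ and letting $b\to T$, we obtain
$V^{-1}L_2^p(a,T)\subset\ker U_{T-a}=L_2^p(a,T)$.

Consequently, $(V^{-1})_\ell=V_\ell^{-1}$, $K_\ell=V_\ell A_\ell V_\ell^{-1}$,
$S_\ell=V_\ell^{-1}(V_\ell^*)^{-1}$, and $V_\ell\Pi_\ell$ is the restriction of
$\be$ to $(0,\ell)$. Now \eqref{calc} on $[0,\ell]$ gives \eqref{rep}. The last
assertion follows from Theorem \ref{TmMain}.
\end{proof}

\section{The case of non-smooth Hamiltonians}\label{Zyg}
\begin{Tm}\label{TmZ}
Let $\be$ be normalized, let $\om$ and $\om^{-1}$ be bounded, and let
\begin{equation}\label{zyg}
\int_\ve^{T-\ve}\|\om(x+\ve)-2\om(x)+\om(x-\ve)\|\,dx\le C\ve\qquad(0<\ve<T/2).
\end{equation}
Then $K=VAV^{-1}$ with a triangular $V$, and \eqref{rep} holds for $0<\ell\le T$.
\end{Tm}
Condition \eqref{zyg} is satisfied by every function of bounded variation, and
also by nowhere differentiable functions such as $3+\sum_{n\ge1}2^{-n}\cos2^nx$.

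\begin{proof}
We verify (I) and (II). For a solution $w=W(x,\la)c$, we set
\[
\me=y^*\om y+|z|^{-2}\eta^*\om^{-1}\eta,\qquad \mf=-\Im(y^*\eta/z).
\]

Step 1. Let us show that
\begin{equation}\label{en}
\me(x)\lesssim\E^{2|x-t|\Im z}\,\me(t)\qquad(\Im z\ge1,\ \ 0\le x,t\le T).
\end{equation}
Extend $\om$ by $I_p$ outside $[0,T]$. Since $\om$ is bounded, \eqref{zyg} remains
true for the integral over $\BR$ and all $\ve>0$. Put $\ve=1/|z|$, and let
$\om_\ve$ be the convolution of $\om$ with a smooth, even, nonnegative mollifier
of width $\ve$. Then $\om_\ve^{\pm1}$ are uniformly bounded, and
\[
\|\om-\om_\ve\|_{L_1}\lesssim|z|^{-1},\qquad
\|\om_\ve''\|_{L_1}+\|\om_\ve'\|_{L_\infty}+\|\om_\ve'\|_{L_2}^2\lesssim|z| .
\]
(The $L_2$ bound follows by integration by parts.) Put $\rho=\om_\ve^{1/2}$ and
write $\rho'\rho^{-1}=a+k$, where $a=a^*$ and $k=-k^*$. Then
$\rho^{-1}\rho'=a-k$. By \eqref{str}, the functions $u=z\rho y$ and
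$v=\rho^{-1}\eta$ satisfy
\[
u'=zv+(a+k)u+\dots,\qquad v'=-zu-(a-k)v+\dots,
\]
where the dots stand for linear terms whose coefficients are bounded in
$L_1(0,T)$ uniformly in $z$. The matrix $a/z$ is bounded, and for $v_1=v+au/z$
we obtain
\[
u'=zv_1+ku+\dots,\qquad v_1'=-zu+kv_1+z^{-1}(a'+a^2+ak-ka)u+\dots
\]
The coefficient containing $z^{-1}$ is also bounded in $L_1$, and $k$ does not
contribute to the derivative of $|u|^2+|v_1|^2\asymp|z|^2\me$. Gronwall's
inequality gives \eqref{en}.

Step 2. According to \eqref{str},
\begin{equation}\label{green}
(y^*\eta)'=\eta^*\om^{-1}\eta-z^2y^*\om y-\I y^*\om^{-1}\eta .
\end{equation}
Hence, for some constant $C_0$,
\begin{equation}\label{flux}
\mf'\ge(\Im z-C_0)\,\me,\qquad 2|\mf|\le\me .
\end{equation}
Let $\Im z$ be large and $d=1/\Im z$. Choose a cut-off function $\chi$ which is
supported in $[0,d]$, equals $1$ on the middle third of this interval, and
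satisfies $|\chi'|\lesssim|z|$. Multiplying \eqref{green} by $\chi^2$ and
integrating, we get $\int\chi^2\me\,dx\lesssim\int_0^dy^*\om y\,dx$. By
\eqref{en}, $\me\asymp\me(0)$ on $[0,d]$. The same argument applies near $T$.
Together with \eqref{flux}, this yields
\[
\me(0)+\me(T)\lesssim\Im z\,\|Y(\la)c\|^2\lesssim\mf(T)-\mf(0)
\lesssim\frac{|y(0)||\eta(0)|+|y(T)||\eta(T)|}{|z|}.
\]
Therefore, in a half-plane,
\begin{align}\label{two}
\Im z\,\|Y(\la)c\|^2&\asymp\me(0)+\me(T)\asymp|y(0)|^2+|y(T)|^2\\
&\asymp|z|^{-2}\big(|\eta(0)|^2+|\eta(T)|^2\big).\nonumber
\end{align}

Step 3. For fixed $t$, the columns of $W(x,\la)W(t,\la)^{-1}j\be(t)^*$ are
solutions with $y(t)=0$ and bounded $\eta(t)$. Thus, \eqref{ker} and \eqref{en}
imply $\|Z(x,t)\|\lesssim|z|^{-1}\E^{|x-t|\Im z}$, and so
$s_1(Z)\le\|Z\|_2\lesssim\kappa$.

Next, let $y(0)=0$. By \eqref{flux}, $\mf(d)\gtrsim\me(0)$ and
$\mf'\ge2(\Im z-C_0)\mf$. Hence $\mf(T)\gtrsim\E^{2T\Im z}\me(0)$, and \eqref{two}
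gives $|y(T)|\gtrsim|z|^{-1}\E^{T\Im z}|\eta(0)|$. It follows that the block
triangular map $(y(0),\eta(0))\mapsto(y(0),y(T))$ has a determinant of modulus
$\gtrsim(\E^{T\Im z}/|z|)^p$. Using \eqref{two} again, we derive
$\det G(\la)\gtrsim\kappa^{2p}$. Replacing $z$ by $-\ov z$, we get the same bound
for $G(\ov\la)$. So $s_1(Z)\cdots s_{2p}(Z)\gtrsim\kappa^{2p}$, and \eqref{I'} is
proved.

Step 4. Multiplication of $\be_2$ by a unimodular constant changes neither $K$
nor $\om$. We may therefore assume from the start that $I_p+\alpha(0)$ and
$I_p-\alpha(T)$ are invertible. We have
\[
2|\Delta(\la)c|^2=|(w_1-w_2)(0)|^2+|(w_1+w_2)(T)|^2,\quad
w_1\mp w_2=y-\I(I_p\pm\alpha^*)\eta .
\]
By \eqref{two}, $|\Delta(\la)c|^2\asymp|\eta(0)|^2+|\eta(T)|^2$ in a half-plane.
Now \eqref{ImM} shows that $\Im M(\la)\asymp(\Re z)|z|^{-2}I_{2p}$ for $\Re z>0$ in
this half-plane. By Harnack's inequality (see \eqref{harn}),
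$\mw(s)\asymp(1+|s|)^{-1/2}I_{2p}$. This is a Muckenhoupt weight, and it remains to
apply Theorems \ref{TmMain} and \ref{TmTri}.
\end{proof}

\begin{Cy}\label{CyAC}
Let $\be$ be absolutely continuous on $[0,T]$ and satisfy \eqref{norm} almost
everywhere. Assume that either $\be'\in L_2^{p\times2p}(0,T)$, or $\be(x)$ has rank
$p$ for all $x\in[0,T]$. Then the conclusions of Theorem \ref{TmZ} hold.
\end{Cy}
\begin{proof}
Under the rank condition, $\be$ is normalized and $\om^{\pm1}$ are absolutely
continuous, so Theorem \ref{TmZ} applies. Let $\be'\in L_2$, and suppose that
$c^*\be(x_0)=0$, where $|c|=1$. Then $|c^*\be(x)|^2\lesssim|x-x_0|$, whereas
\eqref{norm} gives $|c^*\be'|\,|c^*\be|\ge1$. Hence
$|c^*\be'(x)|^2\gtrsim|x-x_0|^{-1}$, which is a contradiction.
\end{proof}

\section{Examples}\label{Ex}
We take $p=1$. Examples for other $p$ are obtained by replacing $\be$ with
$\be\otimes I_p$.

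\begin{Ee}
\emph{In Corollary \ref{CyAC}, $\be'\in L_2$ cannot be replaced by
$\be'\in\bigcap_{q<2}L_q$, and so the rank condition cannot be dropped.} Put
\begin{equation}\label{pol}
\be=r\begin{bmatrix}\E^{\I\vp}&\E^{-\I\vp}\end{bmatrix},\qquad r>0,\qquad
\vp'=1/(2r^2),
\end{equation}
with $r^2=x/\ln(2T/x)$. Then $\be$ is normalized, \eqref{norm} holds for $x>0$,
and $\be'\in L_q$ for all $q<2$. If $K$ were similar to $A$, Theorem \ref{TmTri}
would give $\|K_\ell\|\gtrsim\|A_\ell\|\asymp\ell^2$. However,
$\|K_\ell\|\le2\int_0^\ell r^2dx=o(\ell^2)$ as $\ell\to0$.
\end{Ee}

\begin{Ee}
\emph{Let $\varpi>0$ be nondecreasing and $\varpi(\ve)/\ve\to\infty$ as $\ve\to0$.
Then there is a normalized $\be$ such that $\om^{\pm1}$ are bounded,
$\|\be(x)-\be(t)\|\lesssim\varpi(|x-t|)$, and $K$ is not similar to $A$.} In
particular, the right-hand side of \eqref{zyg} cannot be replaced by
$C\varpi(\ve)$.

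We use parametric resonance, as in \cite{CDS,CC}. For $\rho>0$, put
\[
\be=\frac{\rho}{\sqrt2}\begin{bmatrix}1+\I\xi&1-\I\xi\end{bmatrix},\qquad
\xi(x)=\int_0^x\rho^{-2}dt .
\]
This $\be$ is normalized. The kernel of $R_K(z^2)$ is $\rho(x)y(x)\rho(t)$, where
$(\rho^2y')'+z^2\rho^2y=0$, $y(t)=0$, and $(\rho^2y')(t)=-1$. For $z>0$ and a real
solution of this equation, write $\rho y=r\cos\vp$ and $\rho y'/z=-r\sin\vp$. With
$\tau=\rho'/\rho$, we have
\[
r'/r=\tau\cos2\vp,\qquad \vp'=z-\tau\sin2\vp .
\]
Choose disjoint intervals of lengths $3l_n$ accumulating only at $0$, and numbers
$a_n>0$ such that $l_n\E^{a_nl_n/12}\to\infty$. Then choose $z_n\ge na_n$ such that
$z_nl_n\ge4\pi$ and $\varpi(\ve)\ge a_n\ve$ for $\ve\le4\pi/z_n$.

In the middle third of the $n$-th interval, solve
$\vp'=z_n-a_n\cos2\vp\sin2\vp$ and set $\tau=a_n\cos2\vp$ on a segment of length at
least $l_n/2$, over which $\vp$ increases by a multiple of $\pi$. Outside these
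segments, set $\rho=1$. The symmetry $\vp\to\vp+\pi/2$ shows that $\tau$ has zero
integral over each period. Hence $\rho$ is continuous and
$|\ln\rho|\le2\pi a_n/z_n$ on the $n$-th segment. Within this segment,
\[
|\ln\rho(x)-\ln\rho(t)|\le a_n\min(|x-t|,\,4\pi/z_n)\le\varpi(|x-t|),
\]
and so the same bound with $2\varpi$ holds on $[0,T]$.

Since $z_n/2\le\vp'\le3z_n/2$, the function $\ln r$ increases over the segment by
at least $a_nl_n/12$. Thus, the matrix which transfers $(\rho y,\rho y'/z_n)$ across
the middle third has norm at least $\E^{a_nl_n/12}$. On the outer thirds this
vector merely rotates. The block of $R_K(z_n^2)$ acting from the left third into
the right one therefore has norm $\gtrsim z_n^{-1}l_n\E^{a_nl_n/12}$. As
$\|R_A(z_n^2)\|\le T/z_n$, the operators $K$ and $A$ are not similar.
\end{Ee}

\begin{Ee}\label{EeEf}
\emph{Similarity does not imply that $\om^{-1}$ is bounded or that the spectrum is
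semibounded.} Take $T=1$, $\nu>0$, and $r^2=x/(2\nu)$ in \eqref{pol}. For
$\Re s>-1/2$,
\[
Kx^s=-\frac{x^{s+2}}{(s+3/2)^2+\nu^2},\qquad Ax^s=-\frac{x^{s+2}}{(s+1)(s+2)} .
\]
Hence $KV=VA$ for the operator of Sonine--Poisson type
\[
Vx^s=m(s)x^s,\qquad
m(s)=\frac{\Gamma\big(\frac{s+1}2\big)\Gamma\big(\frac{s+2}2\big)}
{\Gamma\big(\frac{s+3/2+\I\nu}2\big)\Gamma\big(\frac{s+3/2-\I\nu}2\big)} .
\]
The functions $m^{\pm1}$ are bounded and holomorphic for $\Re s>-1/2$, so the
Mellin transform shows that $V^{\pm1}$ are bounded. The self-adjoint operator
$L^{-1}$ (see \eqref{L}) acts on $C_0^\infty(0,1)$ as
$-d^2/dx^2-(\nu^2+1/4)x^{-2}$. It is unbounded below, because the Hardy constant
$1/4$ is exceeded.
\end{Ee}

\appendix
\section{Weyl function and Muckenhoupt condition}\label{Weyl}
{\bf 1.} Since $\clp j+j\clp=j$, the compact operator
\begin{equation}\label{L}
L=K-\I\be\clp j\be^*
\end{equation}
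is self-adjoint, and $K-L$ has rank at most $p$. Let $1/\la_n$ be its nonzero
eigenvalues, $E_n$ the corresponding eigenprojections, and $E_0$ the projection
onto $\ker L$. We have
\begin{equation}\label{RL}
R_L(\la)=\sum_{n\ge1}\frac{E_n}{\la_n-\la},\qquad \|R_L(\la)\|\le\frac1{|\Im\la|}.
\end{equation}
By \eqref{WY}, $(I-\la L)Y(\la)=\be\Delta(\la)$. If $\Im\la\ne0$ and $\Delta(\la)c=0$,
then $Y(\la)c=0$, $W(\la)c=c$, and $c=\Delta(\la)c=0$. Thus, for nonreal $\la$,
\[
\gamma(\la):=(I-\la L)^{-1}\be=Y(\la)\Delta(\la)^{-1},\qquad M(\la)=\la\be^*\gamma(\la).
\]
Consequently, $M(\ov\la)=M(\la)^*$ and
\begin{equation}\label{gam}
\gamma(\ov\xi)^*\gamma(\mu)=\frac{M(\xi)-M(\mu)}{\xi-\mu},
\end{equation}
which gives \eqref{ImM}.

Let $\cln_\la$ be the range of $Y(\la)$ and $P_\la$ the orthogonal projection onto
it. We have $R_K-R_L=(I-\la K)^{-1}(K-L)(I-\la L)^{-1}$, and
$(I-\la_nK)E_n=-\la_n(K-L)E_n$. Hence
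\begin{equation}\label{PP}
R_K-R_L=P_\la(R_K-R_L)P_{\ov\la},\qquad E_n=P_{\la_n}E_nP_{\la_n}\quad(n\ge1).
\end{equation}

{\bf 2.} We need two results on a matrix Muckenhoupt weight $\mw$. Both apply to
$\mw^{-1}$ as well. By the Treil--Volberg theorem \cite{TV}, the Hilbert transform
$\mathcal Tg(s)=\mathrm{p.v.}\int g(t)(t-s)^{-1}dt$ satisfies
$\|\mw^{1/2}\mathcal Tg\|_{L_2}\lesssim\|\mw^{1/2}g\|_{L_2}$. By the Christ--Goldberg
theorem \cite{CG}, the maximal operator
\[
g\mapsto\sup_{J\ni s}\big\langle|\mw(s)^{1/2}\mw^{-1/2}g|\big\rangle_J
\]
is bounded in $L_2(\BR)$.

\begin{La}\label{LaB}
Let $\ker\be=\{0\}$ and $h\ge1$. Then {\rm(II)} holds if and only if
\begin{equation}\label{B}
\int_\BR\|P_{(t+\I h)^2}f\|^2dt+\int_{|\tau|>1}\|P_{\I\tau}f\|^2\frac{d\tau}{|\tau|}
\lesssim\|f\|^2\qquad(f\in\clh).
\end{equation}
\end{La}
\begin{proof}
Put $\zeta(s)=(\sqrt{1+s}+\I h)^2$ for $s\ge0$ and $\zeta(s)=2\I h^2(1-s)$ for $s<0$.
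Then $\Im\zeta(s)\asymp\delta(s)$ and $|\zeta(s)-s|\lesssim\delta(s)$. The function
$\delta$ is Lipschitz with constant $1$. Harnack's inequality for the positive
harmonic functions $c^*(\Im M)c$ gives
\begin{equation}\label{harn}
\Im M(\zeta(s))\asymp\mw(s),\qquad
\mw(t)\asymp\mw(s)\quad\mbox{if}\quad|t-s|\le\delta(s)/2 .
\end{equation}
In view of \eqref{gam},
$\|P_{\ov\xi}f\|^2\asymp\delta(s)|\mw(s)^{-1/2}\gamma(\ov\xi)^*f|^2$ for $\xi=\zeta(s)$ and
for $\xi=\ov{\zeta(s)}$. Bounded parts of the integrals in \eqref{B} are
irrelevant, and so \eqref{B} is equivalent to the two inequalities
\begin{equation}\label{B'}
\int_\BR\big|\mw(s)^{-1/2}\gamma\big(\ov{\xi(s)}\big)^*f\big|^2ds\lesssim\|f\|^2
\qquad(\xi=\zeta,\ \ \xi=\ov\zeta).
\end{equation}

Step 1. Assume \eqref{B'}. Take $\Im\mu>0$, $\mu'\in\{\mu,\ov\mu\}$, and
$f=\gamma(\mu')c$. By \eqref{gam} and the inequality $|\xi-\mu'|\le|\zeta-\ov\mu|$,
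\[
\int_\BR\frac{|\mw^{-1/2}(M(\xi)-M(\mu'))c|^2}{|\zeta-\ov\mu|^2}\,ds
\lesssim\frac{c^*\,\Im M(\mu)\,c}{\Im\mu}
\]
for all four choices of $\xi$ and $\mu'$. Taking differences, we may replace
$M(\xi)-M(\mu')$ here by $\Im M(\zeta)$ and also by $\Im M(\mu)$.

Let $J$ be an interval with centre $s_0$. If $|J|\ge\delta(s_0)$, take
$\mu=s_0+\I|J|$. Then $|\zeta-\ov\mu|\lesssim|J|$ on $J$, and the two resulting
inequalities give
\[
\langle\mw\rangle_J\lesssim\Im M(\mu),\qquad
\langle\mw^{-1}\rangle_J\lesssim\big(\Im M(\mu)\big)^{-1}.
\]
If $|J|<\delta(s_0)$, we use \eqref{harn}. Thus, (II) holds.

Step 2. Assume (II). Applying $\mathcal T$ to the indicator of $[0,1]$, we see that
$\int\|\mw\|(1+s^2)^{-1}ds<\infty$. Since $\mw\ge\delta\,\be^*E_0\be$, it follows that
$\be^*E_0=0$. Hence
\[
\gamma(\ov\xi)^*f=\sum_{n\ge1}\frac{\la_n\be^*E_nf}{\la_n-\xi},
\]
and by Fatou's lemma we may assume that the sum is finite.

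The points $k^2$ and $1-2^k$ $(k=0,1,\dots)$ split $\BR$ into half-open intervals
$J_k$ $(k\in\mathbb Z)$, which we number in their natural order. On $J_k$, we have
$\delta\asymp|J_k|$ and $\mw\asymp\mw_k$ for a constant matrix $\mw_k$. The spectral
expansion of $\Im M$ shows that
$\sum_{\la_n\in J_k}\la_n^2\be^*E_n\be\lesssim|J_k|\mw_k$. Therefore, for any scalars
$\chi_n$,
\begin{equation}\label{blk}
\Big|\mw_k^{-1/2}\sum_{\la_n\in J_k}\chi_n\la_n\be^*E_nf\Big|
\lesssim|J_k|\,\vp_k\max|\chi_n|,\quad
\vp_k^2:=\frac1{|J_k|}\sum_{\la_n\in J_k}\|E_nf\|^2 .
\end{equation}
On $J_k$, put $\vp=\vp_k$ and $g=|J_k|^{-1}\sum_{\la_n\in J_k}\la_n\be^*E_nf$. Then
$|\mw^{-1/2}g|\lesssim\vp$ and $\|\vp\|_{L_2}\le\|f\|$. By the Treil--Volberg theorem,
\eqref{B'} holds if $\gamma(\ov{\xi(s)})^*f$ is replaced on each $J_l$ by
$\langle\mathcal Tg\rangle_{J_l}$.

It remains to estimate the difference. Let $d_{kl}$ be the length of the smallest
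interval containing $J_k\cup J_l$. For $\la_n\in J_k$ and $s\in J_l$, we have
$|\la_n-\xi(s)|\asymp d_{kl}$ and
\[
\Big|\frac1{\la_n-\xi(s)}-\frac1{|J_k||J_l|}\int_{J_l}\mathrm{p.v.}\!\int_{J_k}
\frac{dt\,dx}{t-x}\Big|\lesssim\frac{|J_k|+|J_l|}{d_{kl}^2}.
\]
Indeed, for $|k-l|\le1$ both terms on the left are $O(1/|J_k|)$, and otherwise
$|t-x|\asymp d_{kl}$. By \eqref{blk}, the difference multiplied by $\mw(s)^{-1/2}$ is
at most a constant times
\[
\int_\BR\frac{\delta(s)+\delta(t)}{(|s-t|+\delta(s)+\delta(t))^2}\,
\big\|\mw(s)^{-1/2}\mw(t)^{1/2}\big\|\,\vp(t)\,dt .
\]
The part with $\delta(s)$ in the numerator is dominated by the Christ--Goldberg
operator for $\mw^{-1}$, applied to $\vp$ times the basis vectors. The adjoint of
the part with $\delta(t)$ is dominated in the same way by the operator for $\mw$.
So the $L_2$ norm of this expression is $\lesssim\|f\|$, and \eqref{B'} follows.
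\end{proof}

\section{Proof of the similarity criterion}\label{Sim}
{\bf 1.} Let $\clj f(x)=f(T-x)$, and let $e(z):\BC^p\to\clh$ act as
$c\mapsto\E^{\I zx}c$. Then $e^\#(z)f=\int_0^T\E^{\I zt}f(t)dt$, and
$\|e(z)c\|\asymp(\Im z)^{-1/2}|c|$ for $\Im z\ge1$. We have $A^*=\clj A\clj$ and
\begin{equation}\label{RA}
R_Af=-\int_0^x\frac{\sin z(x-t)}{z}f(t)\,dt,\qquad
R_A=\frac{\clj e\,e^\#}{2\I z\theta}+O\Big(\frac1{|z|\,\Im z}\Big).
\end{equation}
The remainder in the second formula has the kernel $-\E^{\I z|x-t|}/(2\I z)$. We
also need two simple lemmas on operator-valued functions.

\begin{La}\label{LaL}
If $F(\la)$ is entire of exponential type and $F(z^2)=O(1/|z|)$ in a half-plane,
then $F\equiv0$.
\end{La}
\begin{proof}
The odd function $zF(z^2)$ is bounded outside a horizontal strip. By the
Phragm\'en--Lindel\"of principle, it is bounded in the strip too. Hence it is
constant, and so zero.
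\end{proof}
Note that $R_K$ and $R_A$ are of exponential type in $\la$, by \eqref{ker} and
Gronwall's inequality.

\begin{La}\label{LaS}
If $F(z)$ is holomorphic and $\|F\|\lesssim|\Re z|^{-1}|z|^{-k}(\Im z)^{-l}$ in a
half-plane, then $\|F\|\lesssim|z|^{-k-1}(\Im z)^{-l}$ in a half-plane.
\end{La}
\begin{proof}
Average the subharmonic function $\ln\|F\|$ over the circle $|z'-z|=\Im z/2$. On
this circle $|z'|\asymp|z|$ and $\Im z'\asymp\Im z$, and the mean of $\ln|\Re z'|$ is at
least $\ln|z|-C$.
\end{proof}

{\bf 2.} \emph{Proof that $(b)$ implies $(c)$.} Let $K=VAV^{-1}$. By \eqref{RA},
\[
Z=\frac1{2\I z\theta}\begin{bmatrix}V\clj e&(V^*)^{-1}e\end{bmatrix}
\begin{bmatrix}e^\#V^{-1}\\-e^\#\clj V^*\end{bmatrix}+O(\kappa|\theta|).
\]
The two blocks of the first factor are almost orthogonal, since
\[
\big\|\big((V^*)^{-1}e\big)^*V\clj e\big\|=\|e^*\clj e\|\le T|\theta| .
\]
Hence all $2p$ singular values of this factor are $\asymp(\Im z)^{-1/2}$ in a
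half-plane. The same holds for the second factor. This proves \eqref{I'}, say for
$\Im z\ge h\ge1$. In particular, $\ker\be=\{0\}$.

It follows from \eqref{Z} and \eqref{I'} that
\[
\|P_{\ov\la}f\|\lesssim\kappa^{-1}\|Zf\|
\lesssim\kappa^{-1}\big(\|R_AV^{-1}f\|+\|R_A\clj V^*f\|\big).
\]
So it suffices to prove \eqref{B} with $\kappa^{-1}\|R_Af\|$ in place of the
projections. On the line $\Im z=h$, we have $\kappa^{-1}\asymp|z|$, and the bound follows
from the first formula in \eqref{RA} and Plancherel's theorem. On the rays
$z=(\pm1+\I)r$, the same formula gives
\[
\kappa^{-1}\|R_Af\|\lesssim\sqrt r\int_0^T\E^{-rt}|f(t)|\,dt .
\]
Here $d\tau/\tau=2\,dr/r$, and the Laplace transform is bounded in $L_2(0,\infty)$.
Thus, \eqref{B} holds, and Lemma \ref{LaB} yields (II). \qed

\medskip
{\bf 3.} \emph{Proof that $(c)$ implies $(b)$.} Let \eqref{I'} hold for
$\Im z\ge h\ge1$. By Lemma \ref{LaB}, \eqref{B} holds as well. Our aim is to obtain for
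$R_K$ a decomposition of the same form as \eqref{RA}.

We use Carleson's corona theorem \cite{Ga} and the Beurling--Lax--Halmos theorem
\cite{Ni}, both in a half-plane. The first one states that if bounded holomorphic
functions $f_1,\dots,f_m$ satisfy $\sum|f_k|\gtrsim1$, then $\sum g_kf_k=1$ for some
bounded holomorphic $g_k$. The second one states that a closed subspace
$\mathcal M$ of a vector-valued Hardy space $\bH^2$, invariant under multiplication by
bounded holomorphic scalar functions, has the form $\Xi\bH^2$. Here $\Xi$ is inner,
that is, bounded and holomorphic with isometric boundary values. Comparison of the
boundary values gives the following \emph{division property}: if $\xi$ is bounded
and $\xi/z\in\mathcal M$, then $\xi=\Xi\xi_1$ with a holomorphic $\xi_1$ and
$\sup\|\xi_1\|=\sup\|\xi\|$.

Step 1. We show that, in a half-plane,
\begin{equation}\label{sv}
s_1(R_K)\asymp s_p(R_K)\asymp\kappa,\qquad
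s_{p+1}(R_K)\lesssim\kappa|\theta|=\frac1{|z|\,\Im z}.
\end{equation}
The kernels of $R_K$ and $-R_{K^*}$ are parts of the kernel of $Z$, so the norms of
both operators are at most $\|Z\|_2\lesssim\kappa$. Since $R_K-R_L$ has rank at most $p$,
\eqref{RL} gives $s_{p+1}(R_K)\le1/(2|\Re z|\,\Im z)$. We apply Lemma \ref{LaS} to
$\theta^p$ times the $(p+1)$-th exterior power of $R_K$ and obtain
\begin{equation}\label{ext}
s_1(R_K)\cdots s_{p+1}(R_K)\lesssim\kappa^{p+1}|\theta| .
\end{equation}
The same is true for $K^*$, whence $s_{p+1}(R_{K^*})\lesssim\kappa|\theta|^{1/(p+1)}$. The
inequality $s_{2p}(Z)\le s_p(R_K)+s_{p+1}(R_{K^*})$ now shows that $s_p(R_K)\gtrsim\kappa$ in a
half-plane. Together with \eqref{ext}, this proves \eqref{sv}.

Step 2. Next, we construct a holomorphic basis of $\cln_\la$. Let $\mathcal M$ consist of
the $\clh$-valued functions $\xi\in\bH^2$ in $\Im z>h$ such that $\xi(z)\in\cln_{z^2}$ for all
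$z$, and write $\mathcal M=\Xi\bH^2$. Since $Y=(I+\la R_K)\be$, we have
$\|\theta Y\|\lesssim|z|$. So $z^{-2}\theta Yc\in\mathcal M$ for all $c\in\BC^{2p}$, and the range
of $\Xi(z)$ is exactly $\cln_\la$. The boundary values of $\Xi$ are isometries into the
$2p$-dimensional spaces $\cln_\la$. Thus, $\Xi(z)$ is a bijection of $\BC^{2p}$ onto $\cln_\la$.

The function $\Xi^\#f$ is bounded, and $|\Xi^\#f|=\|P_{\ov\la}f\|$ almost everywhere on the
line $\Im z=h$. By \eqref{B},
\begin{equation}\label{H2}
\|\Xi^\#f\|_{\bH^2}\lesssim\|f\|\qquad(f\in\clh).
\end{equation}
In particular, $\|\Xi(z)\|\lesssim(\Im z)^{-1/2}$ for $\Im z\ge2h$.

The function $z\theta Z$ is bounded, and $Z=P_\la ZP_{\ov\la}$. The division property gives
$z\theta Z=\Xi N_1$ with a bounded $N_1$. The range of $N_1^\#(z)$ lies in $\cln_\la$, so a
second division gives $z\theta Z=\Xi N_0\Xi^\#$ with a bounded $N_0$. Therefore, by
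\eqref{I'},
\[
(\Im z)^{-1}\lesssim s_{2p}(z\theta Z)\lesssim s_{2p}(\Xi)\,(\Im z)^{-1/2}.
\]
We have proved that, in a half-plane,
\begin{equation}\label{frame}
\|\Xi(z)c\|\asymp(\Im z)^{-1/2}|c|\qquad(c\in\BC^{2p}).
\end{equation}

Step 3. The function $R_L(z^2)$ has poles $\I r_n$ $(r_n>0)$ corresponding to the
negative numbers $\la_n=-r_n^2$. Example \ref{EeEf} shows that there may be infinitely
many of them. Let us remove these poles.

By \eqref{sv}, $s_{2p+1}(R_L(-r^2))\le C_1r^{-2}$ for large $r\ne r_n$. In view of
\eqref{RL}, the interval $|\la+r^2|<r^2/C_1$ contains at most $2p$ of the points $\la_n$.
Hence, for large $r$, the number of the points $r_n$ in $[r,2r]$ is bounded. By
\eqref{PP} and \eqref{frame}, there is $h_1$ such that
\[
E_n=\Xi(\I r_n)\,m_n\,\Xi^\#(\I r_n),\qquad \|m_n\|\lesssim r_n\qquad(r_n>h_1).
\]
Thus, the function
\[
Q(z)=R_L(z^2)-\Xi(z)\Big(\sum_{r_n>h_1}\frac{m_n}{\la_n-z^2}\Big)\Xi^\#(z)
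\]
is holomorphic for $\Im z>h_1$. We have
\[
|\la_n-z^2|\ge\frac{|\Re z|}{|z|}\max(r_n,|z|)^2,\qquad
\sum_{r_n>h_1}\frac{r_n}{\max(r_n,|z|)^2}\lesssim\frac1{|z|},
\]
where the second bound follows from the sparseness of the $r_n$. Hence
$\|Q\|\lesssim1/(|\Re z|\,\Im z)$, and Lemma \ref{LaS} improves this to
$\|Q\|\lesssim1/(|z|\,\Im z)$ in a half-plane.

According to \eqref{PP}, $R_K-Q=P_\la(R_K-Q)P_{\ov\la}$. Therefore,
\begin{equation}\label{N}
z\theta(R_K-Q)=\Xi N\Xi^\#,
\end{equation}
where $N(z)$ is a holomorphic $2p\times2p$ matrix function. By \eqref{sv} and
\eqref{frame}, in a half-plane,
\begin{equation}\label{Nsv}
s_1(N)\asymp s_p(N)\asymp1,\qquad s_{p+1}(N)\lesssim|\theta| .
\end{equation}

Step 4. We factorize $N$ through $\BC^p$, up to $O(|\theta|)$. For $p$-element index sets
$\sigma$ and $\tau$, let $N_{\sigma\tau}$ be the submatrix of $N$ with the rows $\sigma$ and the
columns $\tau$. By \eqref{Nsv} and the corona theorem,
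$\sum g_{\sigma\tau}\det N_{\sigma\tau}=1$ for some bounded holomorphic $g_{\sigma\tau}$. The
entries of
\[
(\det N_{\sigma\tau})N-N_{\bullet\tau}\,(\mathrm{adj}\,N_{\sigma\tau})\,N_{\sigma\bullet}
\]
are zeros or, up to sign, minors of $N$ of order $p+1$. So they are $O(|\theta|)$.
Multiplying by $g_{\sigma\tau}$ and summing, we find a bounded holomorphic $N'$ such that
$NN'N=N+O(|\theta|)$.

It follows that $(NN')^2=NN'+O(|\theta|)$. In a half-plane, the Riesz projection
$\mathcal E$ of $NN'$ corresponding to the disc $|\mu-1|<1/2$ is therefore well defined,
bounded and holomorphic, and
\[
\mathcal E=NN'+O(|\theta|),\qquad \mathcal EN=N+O(|\theta|).
\]
The second relation shows that the rank of $\mathcal E$ is at least $p$. The first one
gives $s_{p+1}(\mathcal E)<1$. Since the nonzero singular values of a projection are at
least $1$, the rank equals $p$. The Beurling--Lax--Halmos theorem for the closed
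subspace $\mathcal E\bH^2$ and the division property yield $\mathcal E=\Theta_1\Theta_2$, where
$\Theta_1$ and $\Theta_2$ are bounded holomorphic matrix functions of sizes $2p\times p$ and
$p\times2p$.

Put $\Phi=\Xi\Theta_1$ and $\Psi=\Theta_2N\Xi^\#$. By \eqref{frame}, \eqref{N} and the bound
for $Q$,
\begin{equation}\label{fact}
z\theta R_K=\Phi\Psi+O\big(|\theta|/\Im z\big).
\end{equation}
Here $\|\Phi\|,\|\Psi\|\lesssim(\Im z)^{-1/2}$, whereas $s_p(\Phi\Psi)\gtrsim1/\Im z$ by \eqref{sv}.
Thus, in a half-plane,
\begin{equation}\label{low}
s_p(\Phi)\asymp s_p(\Psi)\asymp(\Im z)^{-1/2}.
\end{equation}

Step 5. By \eqref{H2}, the maps $f\mapsto\Psi f$ and $f\mapsto\Phi^\#f$ are bounded from $\clh$
into $\bH^2$ in some half-plane $\Im z>h_2$. By the Paley--Wiener theorem,
\[
\Psi(z)f=\int_0^\infty\E^{\I zx}f_1(x)\,dx,\qquad
\|\E^{-h_2x}f_1\|_{L_2(0,\infty)}\lesssim\|f\| .
\]
Let $X_1f$ be the restriction of $f_1$ to $(0,T)$. Then $X_1$ is bounded in $\clh$, and
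$\Psi=e^\#X_1+O(|\theta|)$ for $\Im z\ge h_2+1$. In the same way,
$\Phi^\#=e^\#X_2+O(|\theta|)$. With $X=2\I X_1$ and $V=X_2^*\clj$, we obtain
\begin{equation}\label{XV}
2\I\Psi=e^\#X+O(|\theta|),\qquad \Phi=V\clj e+O(|\theta|).
\end{equation}
Relations \eqref{RA}, \eqref{fact} and \eqref{XV} show that $VR_AX-R_K=O(1/|z|)$ in a
half-plane. By Lemma \ref{LaL},
\begin{equation}\label{id}
R_K(\la)=VR_A(\la)X\qquad(\la\in\BC).
\end{equation}
The resolvent identity $R_B(\la)-R_B(\mu)=(\la-\mu)R_B(\la)R_B(\mu)$ for $B=K$ and $B=A$ now
gives
\begin{equation}\label{canc}
VR_A(\la)\,(XV-I)\,R_A(\mu)X=0\qquad(\la,\mu\in\BC).
\end{equation}

Suppose that $VR_A(\la)g=0$ for all $\la$. By \eqref{RA}, $V\clj e\,e^\#g=O(|\theta|)$. By
\eqref{low} and \eqref{XV}, $s_p(V\clj e)\gtrsim(\Im z)^{-1/2}$, and so
$e^\#g=O(|\theta|\sqrt{\Im z})$. Using \eqref{RA} again, we see that $R_Ag=O(1/|z|)$. Lemma
\ref{LaL} implies $Ag=0$, that is, $g=0$. Similarly, the bound
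$s_p(e^\#X)\gtrsim(\Im z)^{-1/2}$ shows that only $g=0$ is orthogonal to the ranges of all the
operators $R_A(\mu)X$. Hence \eqref{canc} yields $XV=I$.

Finally, \eqref{id} at $\la=0$ gives $K=VAX$. Thus, $K(I-VX)=VA(X-XVX)=0$. Since
$\ker K=\{0\}$, we have $VX=I$ and $K=VAV^{-1}$. \qed

\end{document}
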